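\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ver}{\mathrm{vert}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\bar}{\overline}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
{\LARGE\bf Integrability of the CR twistor space\\[2mm]
of a $G_2$-manifold: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
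\end{center}

\begin{abstract}
Verbitsky defined an almost CR-structure on the unit sphere bundle of
a manifold with a $G_2$-structure, and asserted that it is integrable
exactly when the $G_2$-structure is parallel. The ``if'' part is
false: by the work of Fiorenza and L\^e, which uses computer algebra,
the metric must also be flat. We deduce the corrected theorem from one
elementary identity for the vector product. The same argument shows
that Verbitsky's criterion is valid modulo vertical vectors.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The CR twistor space and its integrability}

LeBrun \cite{LeBrun} found a CR-structure on the sphere bundle of a
Riemannian 3-manifold. Verbitsky \cite{V} carried the construction
over to dimension 7, replacing the usual vector product by the
octonionic one. This note gives a short answer to the question of when
the resulting structure is integrable. We begin with the definitions.

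\begin{definition}
An {\bf almost $G_2$-manifold} is a connected 7-manifold $M$ with a
3-form $\rho$ which is pointwise isomorphic to the form $\la xy,z\ra$
on the imaginary octonions. The stabilizer of this form is the
14-dimensional group $G_2\subset SO(7)$. Thus $\rho$ determines a
metric and a {\bf vector product}, with
$\la x\times y,z\ra=\rho(x,y,z)$ and
\begin{equation}\label{cross}
x\times(x\times y)=\la x,y\ra x-\la x,x\ra y
\end{equation}
(see \cite{Bryant}, \cite{SW}). We denote the Levi-Civita connection
by $\nabla$ and its curvature by $R$. If $\nabla\rho=0$, we call $M$ a
{\bf holonomy $G_2$-manifold}.
\end{definition}

\begin{definition}
Let $\pi:S\to M$ be the bundle of unit tangent vectors, and
$TS=T_\hor S\oplus T_\ver S$ the splitting given by $\nabla$. Identify
$T_\hor S$ with $\pi^*TM$, and let $\theta$ be its tautological
section, $\theta(v)=v$. By \eqref{cross}, the operator
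$I=\theta\times{}$ is a complex structure on
$B:=\theta^\bot\subset T_\hor S$. The triple $(S,B,I)$ is the
{\bf CR twistor space} of $M$. We write
$B^{1,0},B^{0,1}\subset B\otimes\C$ for the eigenbundles of $I$ with
eigenvalues $i$ and $-i$. They are conjugate, so one is involutive if
and only if the other is.
\end{definition}

The main theorem of \cite{V} asserts that $B^{0,1}$ is involutive if
and only if $M$ is a holonomy $G_2$-manifold. {\em In this form the
assertion is false}; see Example \ref{K3}. Its ``only if'' part is
true, and the complete answer is as follows.

\begin{theorem}\label{main}
Let $M$ be an almost $G_2$-manifold.
\begin{description}
\item[(i)] One has
$[B^{1,0},B^{1,0}]\subset B^{1,0}\oplus(T_\ver S\otimes\C)$
if and only if $M$ is a holonomy $G_2$-manifold.
\item[(ii)] The bundle $B^{0,1}$ is involutive if and only if $M$ is a
holonomy $G_2$-manifold and its metric is flat.
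\end{description}
\end{theorem}

We prove Theorem \ref{main} in Subsection \ref{proof-main}. The
vertical part of the commutator can also be treated with no assumption
on $\nabla\rho$. This is done in Subsection \ref{proof-const}, and is
not needed for Theorem \ref{main}.

\begin{theorem}\label{const}
Let $M$ be an almost $G_2$-manifold. Then
$[B^{1,0},B^{1,0}]\subset T_\hor S\otimes\C$ if and only if $M$ has
constant sectional curvature.
\end{theorem}

These statements are not new. Fiorenza and L\^e \cite{FL} noticed the
error in \cite[Proposition 3.2]{V} and established Theorem
\ref{main}\,(i) and Theorem \ref{const} (parts (7) and (3) of their
Main Theorem). Together these imply Theorem \ref{main}\,(ii), since a
holonomy $G_2$-manifold is Ricci-flat. They also treat
$Spin(7)$-structures, which we do not consider. In \cite{FL} the
vertical condition becomes a linear system for the curvature tensor,
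solved by computer algebra, and the horizontal condition is studied
through the Fr\"olicher--Nijenhuis bracket. An appendix supplies
SageMath code for both conditions.

Our contribution is the proof. Both parts of Theorem \ref{main} come
from the identity \eqref{key}, applied once to the torsion and once to
the curvature. About $G_2$ we use only \eqref{cross} and
$\dim G_2=14$.

\begin{remark}
Several ingredients are classical, although we prove them below. Lemma
\ref{span} describes the usual $SU(3)$-structure on a hyperplane, which
is also used in \cite{V}. The splitting of $\so(7)$ in Proposition
\ref{alg}\,(iii) is standard, and the endomorphism $T$ in Section
\ref{integr} is, up to a factor, the torsion of the $G_2$-structure
(\cite{FG}, \cite{Bryant}). Separating a twistor integrability
condition into a torsion part and a curvature part, as in \cite{FL},
is a familiar method (see \cite{OR}). The symmetry argument in Step 1
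of Subsection \ref{proof-main} is the one which proves uniqueness of
the Levi-Civita connection.
\end{remark}

\subsection{Consequences for instantons}

A connection on a complex vector bundle $E$ over a holonomy
$G_2$-manifold is a {\bf $G_2$-instanton} if its curvature $F$ lies in
$\g_2\otimes\End E$, where $\g_2\subset\so(TM)=\Lambda^2M$. In
\cite{V} instantons are identified with the connections for which
$\pi^*F$ vanishes on $B^{0,1}$. This identification fails too, even
when $M$ is flat.

\begin{corollary}
If the curvature $F$ of a $G_2$-instanton satisfies
$\pi^*F|_{B^{0,1}}=0$, then $F=0$.
\end{corollary}

\begin{proof}
Replacing $v\in S$ by $-v$ interchanges the types $(1,0)$ and $(0,1)$,
so $\pi^*F$ vanishes on $B^{1,0}$ as well. Hence so do the real and
imaginary parts of each matrix entry of $F$. These are elements of
$\g_2$, and by Proposition \ref{alg}\,(i) they annihilate every unit
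vector.
\end{proof}

\section{Commutators on the unit sphere bundle}

We write $\nabla$ also for the pullback connection on
$\pi^*TM=T_\hor S$. By definition, a vector $\xi\in TS$ is horizontal
exactly when $\nabla_\xi\theta=0$. Here and below, all tensors,
including the metric, are extended complex-multilinearly. The following
formulas are standard.

\begin{lemma}\label{bracket}
For horizontal vector fields $X,Y$ on $S$,
\[
[X,Y]_\hor=\nabla_XY-\nabla_YX,\qquad
\nabla_{[X,Y]}\theta=-R(X,Y)\theta.
\]
In particular, $[X,Y]$ is horizontal if and only if $R(X,Y)\theta=0$.
\end{lemma}

\begin{proof}
The expression $\nabla_XY-\nabla_YX-[X,Y]_\hor$ is tensorial in $X,Y$.
On horizontal lifts of vector fields on $M$ it equals the torsion of
$\nabla$, which is zero. The second formula is the definition
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ applied to $\theta$,
because $\nabla_X\theta=\nabla_Y\theta=0$.
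\end{proof}

\section{The $\so(7)$-action on the fundamental 3-form}

\subsection{Vector products of $(1,0)$-vectors}

Let $V=T_mM$, and put $L_tx:=t\times x$. The operators $L_t$ are
skew-symmetric. Polarizing \eqref{cross}, we obtain
\begin{equation}\label{anti}
x\times(y\times z)=-y\times(x\times z)
\quad\text{for pairwise orthogonal }x,y,z\in V\otimes\C.
\end{equation}
For a unit vector $v\in V$, let $W=W_v$ be the $i$-eigenspace of $L_v$,
that is, the fibre of $B^{1,0}$ at $v$. Then
$V\otimes\C=\C v\oplus W\oplus\bar W$. The 3-dimensional spaces $W$
and $\bar W$ are isotropic and dual to each other, and
$W^\bot=W\oplus\C v$. By the definition of $W$,
\begin{equation}\label{eigen}
\rho(v,Y,a)=i\la Y,a\ra\qquad(Y\in W,\ a\in V\otimes\C).
\end{equation}

\begin{lemma}\label{span}
The products $Y\times Z$, with $Y,Z\in W$, lie in $\bar W$ and span it.
\end{lemma}

\begin{proof}
By \eqref{anti}, $v\times(Y\times Z)=-Y\times(v\times Z)=-i\,Y\times Z$,
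so $Y\times Z\in\bar W$. Hence $\rho(W,W,\bar W)=0$, and the real form
$\rho|_{v^\bot}$ has type $(3,0)+(0,3)$. It is non-zero: if
$y,z\in v^\bot$ are orthonormal and $z\bot v\times y$, then
$y\times z\in v^\bot$ and $\rho(y,z,y\times z)=1$. Therefore $\rho|_W$
is a volume form. This means that no non-zero vector of $W$ is
orthogonal to all the products $Y\times Z$, so they span $\bar W$.
\end{proof}

\subsection{The main identity}

For $A\in\so(V)\otimes\C$, put
\[
(A\rho)(x,y,z):=\rho(Ax,y,z)+\rho(x,Ay,z)+\rho(x,y,Az).
\]
Thus $\g_2=\{A\in\so(V):A\rho=0\}$. Applying \eqref{eigen} to the last
two terms, we find that for $Y,Z\in W_v$
\begin{equation}\label{key}
(A\rho)(v,Y,Z)=\la Av,Y\times Z\ra-2i\la AY,Z\ra.
\end{equation}

\begin{proposition}\label{alg}
Let $v\in V$ be a unit vector.
\begin{description}
\item[(i)] For $A\in\g_2$, one has $\la AY,Z\ra=0$ for all
$Y,Z\in W_v$ if and only if $Av=0$.
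\item[(ii)] For $t\in V\otimes\C$, one has $(L_t\rho)(v,Y,Z)=0$ for all
$Y,Z\in W_v$ if and only if $t\bot\bar W_v$.
\item[(iii)] Each element of $\so(V)$ is uniquely a sum $A+L_t$ with
$A\in\g_2$, $t\in V$.
\end{description}
\end{proposition}

\begin{proof}
(i) The left side of \eqref{key} is zero, so by Lemma \ref{span} the
condition reads $Av\bot\bar W$. Since $Av$ is real and orthogonal to
$v$, this means $Av=0$.

(ii) Take $A=L_t$ in \eqref{key}. We have
$\la L_tY,Z\ra=\la t,Y\times Z\ra$ and
\[
\la L_tv,Y\times Z\ra=\la t,v\times(Y\times Z)\ra=-i\la t,Y\times Z\ra.
\]
Hence $(L_t\rho)(v,Y,Z)=-3i\la t,Y\times Z\ra$, and Lemma \ref{span}
applies.

(iii) If $t\in V$ and $L_t\in\g_2$, then by (ii) the vector $t$ is
proportional to every unit vector, so $t=0$. It remains to note that
$14+7=\dim\so(V)$.
\end{proof}

\begin{remark}
Part (i) locates the error in \cite{V}. Proposition 3.2 there claims
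that an element of $\g_2$, viewed as a 2-form, has type $(1,1)$ on
every hyperplane $v^\bot$. In fact it has this type only when it
annihilates $v$.
\end{remark}

\section{Proof of the integrability criteria}\label{integr}

\subsection{Torsion and flatness}\label{proof-main}

The plan is as follows. We first express the horizontal part of the
commutator through $\nabla\rho$. Proposition \ref{alg}\,(ii) then shows
that it lies in $B^{1,0}$ only when $\nabla\rho=0$. In that case the
curvature takes values in $\g_2$, and Proposition \ref{alg}\,(i) shows
that the vertical part vanishes only when $R=0$.

\medskip\noindent
{\bf Proof of Theorem \ref{main}. Step 1:}
For local sections $X,Y,Z$ of $B^{1,0}$, put
$\Gamma(X,Y,Z):=\la\nabla_XY,Z\ra$. Differentiate the identities
$\la Y,\theta\ra=0$, $\la Y,Z\ra=0$ and $\rho(\theta,Y,Z)=0$ along $X$.
Since $\nabla_X\theta=0$, the first gives $\nabla_XY\bot\theta$. The
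second shows that $\Gamma$ is skew-symmetric in $Y,Z$. The third,
together with \eqref{eigen}, gives
\begin{equation}\label{Gamma}
(\nabla_X\rho)(\theta,Y,Z)=2i\,\Gamma(X,Y,Z).
\end{equation}
A vector orthogonal to $\theta$ lies in $B^{1,0}$ exactly when it is
orthogonal to $B^{1,0}$. By Lemma \ref{bracket}, the inclusion in (i)
therefore says that $\Gamma$ is symmetric in $X,Y$. A 3-tensor which
is symmetric in the first two arguments and skew-symmetric in the last
two is zero. Thus the inclusion in (i) is equivalent to
\begin{equation}\label{H}
(\nabla_X\rho)(v,Y,Z)=0\quad\text{for all }v\in S,\ X,Y,Z\in W_v.
\end{equation}
This certainly holds if $\nabla\rho=0$.

\medskip\noindent
{\bf Step 2:} Conversely, assume \eqref{H}, and let $V=T_mM$. Choose a
local orthonormal frame in which $\rho$ has constant coefficients. The
connection matrix in this frame is skew-symmetric, so
$\nabla_x\rho\in\so(V)\rho$ for each $x\in V$. By Proposition
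\ref{alg}\,(iii), there is a unique $T\in\End V$ with
$\nabla_x\rho=L_{Tx}\rho$. By Proposition \ref{alg}\,(ii), condition
\eqref{H} says that $T(W_v)\bot\bar W_v$ for all unit $v\in V$.

Let $x,y\in V$ be any orthonormal pair, and take $v=x\times y$. By
\eqref{cross}, $v\times x=y$ and $v\times y=-x$, so $x-iy\in W_v$.
Hence
\[
0=\la T(x-iy),x+iy\ra
=\la Tx,x\ra+\la Ty,y\ra+i\big(\la Tx,y\ra-\la Ty,x\ra\big).
\]
The imaginary part shows that $T$ is symmetric. The real part shows
that any two of its seven eigenvalues add up to zero. Therefore $T=0$,
that is, $\nabla\rho=0$. This proves (i).

\medskip\noindent
{\bf Step 3:} By (i) and Lemma \ref{bracket}, the bundle $B^{1,0}$ is
involutive if and only if $\nabla\rho=0$ and
\begin{equation}\label{Vert}
R(Y,Z)v=0\quad\text{for all }v\in S,\ Y,Z\in W_v.
\end{equation}
Suppose that $\nabla\rho=0$. Then $R(v,w)\in\g_2$ for all $v,w\in V$.
Since
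\[
\la R(Y,Z)v,w\ra=\la R(v,w)Y,Z\ra,
\]
Proposition \ref{alg}\,(i) turns \eqref{Vert} into the condition
$R(v,w)v=0$ for all $v,w$. This holds if $R=0$. Conversely, it makes
all sectional curvatures vanish, so that $R=0$. This proves (ii).
\qed

\medskip
Thus every non-flat holonomy $G_2$-manifold is a counterexample to the
original assertion. Here is one which can be checked from Lemma
\ref{bracket} alone.

\begin{example}\label{K3}
Let $N$ be a non-flat hyperk\"ahler 4-manifold, such as a K3 surface,
and $M=\R^3\times N$ with its standard parallel $G_2$-structure. For
the standard basis $e_1,e_2,e_3$ of $\R^3$, the operators
$I_a=L_{e_a}|_{TN}$ are anticommuting parallel complex structures on
$N$. If $v\in TN$ is a unit vector, then $Y=e_1+iI_1v$ and
$Z=e_2+iI_2v$ lie in $W_v$, and
\[
R(Y,Z)v=-R(I_1v,I_2v)v=R(v,I_1I_2v)v.
\]
If this vanished for all $v$, the K\"ahler manifold $(N,I_1I_2)$ would
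have zero holomorphic sectional curvature, and would be flat. Hence
$B^{1,0}$ is not involutive.
\end{example}

\subsection{The vertical part of the commutator}\label{proof-const}

By Lemma \ref{bracket}, Theorem \ref{const} says that \eqref{Vert} is
equivalent to constant curvature. If the curvature is a constant $c$,
then $R(Y,Z)v=c(\la Z,v\ra Y-\la Y,v\ra Z)=0$.

Conversely, assume \eqref{Vert}, and write
$R(a,b,c,d)=\la R(a,b)c,d\ra$. The real 2-form $R(v,w,\cdot,\cdot)$
vanishes on $W_v$, so it has type $(1,1)$ on $v^\bot$:
\begin{equation}\label{11}
R(v,w,v\times a,v\times b)=R(v,w,a,b)\qquad(|v|=1,\ a,b\bot v).
\end{equation}
For orthonormal $x,y\in V$, put $p=x\times y$, and let $H(x,y)$ be the
orthogonal complement of $x,y,p$. The span of $x,y,p$ is closed under
the vector product, so $L_x,L_y,L_p$ preserve $H(x,y)$. By
\eqref{anti}, they anticommute on $H(x,y)$, and there
$L_xL_yh=-x\times(h\times y)=h\times p=-L_ph$.

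\medskip\noindent
{\bf Proof of Theorem \ref{const}. Step 1:}
We show that the restriction $\alpha$ of $R(x,y,\cdot,\cdot)$ to
$H(x,y)$ is zero. By \eqref{11}, $\alpha$ is invariant under $L_x$ and
$L_y$, hence under $J:=L_p$. The form $\alpha(\cdot,J\cdot)$ is
therefore symmetric, and it suffices to prove that $\alpha(h,Jh)=0$ for
each unit $h\in H(x,y)$.

The vector $k=x\times h\in H(x,y)$ is a unit vector orthogonal to $h$.
It is also orthogonal to $Jh=p\times h$, since $L_h$ is an isometry of
$h^\bot$. Thus $x,h,k$ span pairwise orthogonal complex lines
$\ell_1,\ell_2,\ell_3$ in $(p^\bot,J)$. Put
$r_{jl}=R(a,Ja,b,Jb)$, where $a\in\ell_j$ and $b\in\ell_l$ are unit
vectors. This does not depend on the choice of $a,b$, and
$r_{jl}=r_{lj}$. As $y=Jx$,
\[
r_{12}=\alpha(h,Jh)=\alpha(L_xh,L_xJh)=-\alpha(k,Jk)=-r_{13}.
\]
Every unit $a\in p^\bot$ satisfies $a\times Ja=p$, so the same
computation applies with the three lines in any order. Therefore
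$r_{12}=-r_{13}=r_{23}=-r_{12}$, and $\alpha(h,Jh)=r_{12}=0$.

\medskip\noindent
{\bf Step 2:} Keep the same $x,y,p,h,k$. The vectors $k$ and
$p\times k$ lie in $H(x,y)$, so $x,y\in H(p,k)$. By \eqref{11} with
$v=x$, and by Step 1 for the pair $p,k$,
\[
R(x,y,y,h)=R(x,y,p,k)=R(p,k,x,y)=0.
\]
Hence $R(x,y)y$ lies in the span of $x$ and $y\times x$. In other
words, the symmetric operator $K=R(\cdot,y)y$ preserves each complex
line of $(y^\bot,L_y)$.

\medskip\noindent
{\bf Step 3:} Take an eigenvector $x\in y^\bot$, with $Kx=\lambda x$
and $\lambda\in\R$, and any $u\in y^\bot$ outside its complex line.
Then $Ku=\mu u$ and $K(x+u)=\nu(x+u)$ for some $\mu,\nu\in\C$. Since
$x,u$ are independent over $\C$, we get $\mu=\nu=\lambda$. Such vectors
$u$ span $y^\bot$, so $K$ is scalar. Thus all planes containing $y$
have the same sectional curvature. Any two planes in $V$ meet a common
third plane non-trivially, so the sectional curvature depends only on
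the point of $M$. By Schur's theorem, such a function on a connected
manifold of dimension at least 3 is constant
\cite[Ch.~V, Theorem 2.2]{KN}.
\qed

\end{document}
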